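# Néel order and the fate of the zero-magnetization plateau in the spin-1/2 Heisenberg antiferromagnet on the extended Lieb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 Heisenberg antiferromagnet on the extended Lieb lattice is studied rigorously in the thermodynamic limit. We prove that its zero-field ground state has Néel long-range order for all sufficiently small and all sufficiently large values of the interaction ratio $J_1/J$. In both regimes the zero-magnetization plateau of an $L\times L$ lattice has width $O(L^{-2})$, and the magnetization of the infinite lattice rises at least linearly with the field. The standard infrared bound is unavailable, because no mirror plane cuts a $J_1$ bond. We replace it by a weaker infrared bound for the spins inside the unit cell, which holds with one universal constant for every interaction ratio and every even lattice size.

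**Keywords:** extended Lieb lattice; Heisenberg model; Néel order; magnetization plateau; reflection positivity

## 1. Introduction

Decorating the bonds of a square lattice with spin dimers produces quantum magnets with rich phase diagrams in a magnetic field [1,2]. An unfrustrated example is the spin-1/2 Heisenberg antiferromagnet on the extended Lieb lattice. Sivý and Strečka [3] obtained its ground-state phase diagram from density matrix renormalization group calculations on 180 spins. They found plateaus at 0, 1/5 and 3/5 of the saturation magnetization, separated by a gapless regime, and left open whether the zero plateau survives in the thermodynamic limit. The Lieb–Schultz–Mattis–Hastings theorem [4] does not decide this, since it allows a valence-bond solid with a spin gap.

One is thus led to ask whether the zero-field ground state is magnetically ordered. Infrared bounds prove Néel order on the square lattice for spin $S\ge1$ [5–7], and Chadha et al. [8] recently settled $S=1/2$ with a computer-assisted argument. These proofs use the fact that every bond is cut by a mirror plane, which fails for four of the six bonds per cell of the extended Lieb lattice. Perturbation theory relates the model to square-lattice antiferromagnets, but only at bounded distances. Mishra and Senthilkumar [9] overcame the analogous difficulty for the strongly coupled Hubbard model by a multiscale analysis. The present work takes a different route: we extend the infrared bound to spins that do not touch any mirror plane. This gives, to our knowledge, the first proof of long-range order on the extended Lieb lattice, and it answers the question of Ref. [3] at weak and at strong coupling.

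## 2. Model and methods

The cells $r$ form an $L\times L$ torus, with $L\ge4$ even. Each cell is a *star*, made of a nodal spin $\mathbf c_r$ and four arm spins $\boldsymbol\ell_{r,e}$, $e=\pm e_1,\pm e_2$. All spins are 1/2. The Hamiltonian is $H-hS^z_{\rm tot}$, where

$$
H=J_1\sum_{r,e}\mathbf c_r\cdot\boldsymbol\ell_{r,e}+J\sum_{r}\sum_{j=1,2}\boldsymbol\ell_{r,e_j}\cdot\boldsymbol\ell_{r+e_j,-e_j}. \tag{1}
$$

A $J$ bond $b$ is called a *dimer*. We write $\boldsymbol\ell,\boldsymbol\ell'$ for its spins, $\mathbf T_b=\boldsymbol\ell+\boldsymbol\ell'$, and $\mathbf c,\mathbf c'$ for the adjacent nodal spins. The total spin of a star is $\mathbf M_r$. We take $J=1$ as the energy unit and put

$$
\lambda=J_1/J>0,\qquad \Lambda=\max(1,\lambda),\qquad \kappa=\min(1,\lambda^2).
$$

The letter $C$ denotes numerical constants independent of $\lambda$ and $L$.

By the Lieb–Mattis theorem [10], $H$ has a unique ground state $\psi$, which is a singlet and is real in the $S^z$ basis. Let $E_0$ be its energy, $G=H-E_0$, and $\Pi_E$ the spectral projection of $G$ on $[0,E]$. Brackets $\langle\cdot\rangle$ denote expectations in $\psi$. With $\eta_r=(-1)^{r_1+r_2}$, the Néel order parameter is

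$$
m_L^2=\Big\langle\Big(L^{-2}\sum_r\eta_r\mathbf c_r\Big)^2\Big\rangle .
$$

Put $\sigma_r=\eta_rc^z_r$ and $n_r=\eta_rM^z_r$. Fourier transforms are normalized as $\hat\sigma_k=L^{-1}\sum_re^{ik\cdot r}\sigma_r$, with $k\in(-\pi,\pi]^2$, and $|k|$ is the maximum norm. The dynamical structure factor is the measure on pairs $(k,\omega)$ given by

$$
\mu(\{k\}\times I)=L^{-2}\|1_I(G)\hat\sigma_k\psi\|^2 .
$$

It has total mass $1/4$ and no weight at $\omega=0$, and $\mu\{k=0\}=m_L^2/3$.

**Reflection positivity.** The mirror $r_1\mapsto1-r_1$, $i\mapsto\bar i$, divides the torus into a left and a right half and cuts only dimers. Let $\theta$ be the antilinear automorphism with $\theta(\mathbf S_i)=-\mathbf S_{\bar i}$. Then

$$
H=H_-+\theta(H_-)-\sum_jO_j\,\theta(O_j),
$$

where $H_-$ acts on the left half and $O_j$ runs over the components of the left spins of the cut dimers [5,11]. The other mirrors between rows or columns of stars are treated in the same way.

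An *insertion* is a linear combination of products of operators placed at imaginary times in $[0,\beta]$. We write $\langle\cdot\rangle_\beta$ for the time-ordered thermal average and $Z$ for the partition function. For an insertion $F$ on the left half, define

$$
W_F(j_1,t_1;\dots;j_m,t_m)={\rm Tr}_-\,{\cal T}\big[e^{-\beta H_-}F\,O_{j_1}(t_1)\cdots O_{j_m}(t_m)\big].
$$

These symmetric functions form a vector in a bosonic Fock space, with squared norm $\sum_m\frac1{m!}\sum_{j}\int|W_F|^2dt$. Such vectors are known as continuous matrix product states [12]. The functions grow at most exponentially in $m$, so $W_F$ lies in the domain of every power of the number operator.

Expand in the cut bonds and use ${\rm Tr}[A\theta(B)]={\rm Tr}_-A\;\overline{{\rm Tr}_-B}$ for left operators $A,B$. This gives

$$
Z\langle F\,\theta(F')\rangle_\beta=(W_{F'},W_F),\qquad a_j(t)W_F=W_{F\,O_j(t)}, \tag{2}
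$$

where $a_j(t)$ are the annihilation operators. In particular, $\langle F\theta(F)\rangle_\beta\ge0$.

**Lemma 1 (Gaussian domination [5,7]).** *For complex $f_b$ and $T(f)=\sum_bf_bT^z_b$,*

$$
\|G^{-1/2}T(f)\psi\|^2\le\tfrac12\sum_b|f_b|^2 .
$$

*Proof.* For real $f$, let $E(f)$ be the lowest eigenvalue of $H-T(f)+\frac12\sum f_b^2$. Up to a constant, the $z$ part of a cut dimer is $\frac12(\ell^z-f_b-\theta\ell^z)^2$. The Cauchy–Schwarz inequality in the above expansion, followed by $\beta\to\infty$, gives $2E(f)\ge E(f^-)+E(f^+)$. Here $f^\mp$ agree with $f$ on the left or right half, are odd under the mirror, and vanish on the cut.

Since $E(f)\to\infty$ for large $f$, a minimizer exists. Choose one with the fewest nonzero entries. If some entry were nonzero, a mirror through that dimer would give a minimizer with fewer. Hence $E(f)\ge E_0$, and second-order perturbation theory gives the claim for real $f$. The complex case follows because $G$, $T_b^z$ and $\psi$ are real. ∎

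**Local projections.** The next lemma is an elementary version of the estimates of Ref. [13].

**Lemma 2.** *Let $H=H_1+H_2+V$, where $H_1$ and $H_2$ act on complementary sets of spins. Let $Q$ project on the excited states of $H_1$, and let $\Delta$ be its gap. Then $\|Q\Pi_E\|\le(E+2\|V\|)/\Delta$.*

*Proof.* Let $E'$ be the lowest eigenvalue of $H_1+H_2$, so that $|E_0-E'|\le\|V\|$. We have

$$
(H_1+H_2-E')Q\Pi_E=Q(H-E'-V)\Pi_E .
$$

The right side has norm at most $E+2\|V\|$, while $H_1+H_2-E'\ge\Delta$ on the range of $Q$. ∎

For a dimer, with singlet projector $P_b=1-Q_b$, this gives

$$
\|Q_b\psi\|\le3\lambda. \tag{3}
$$

An isolated star has a ground quartet of spin 3/2, in which the arms have total spin 2, and a gap $\lambda/2$. Let $P_r=1-Q_r$ project on this quartet. The Wigner–Eckart theorem gives

$$
P_r\mathbf c_rP_r=-\tfrac15\mathbf M_rP_r,\qquad P_r\boldsymbol\ell_{r,e}P_r=\tfrac3{10}\mathbf M_rP_r . \tag{4}
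$$

If $Y$ acts on the star and $P_rYP_r=0$, then $Y=YQ_r+Q_rYP_r$. Lemma 2 therefore yields

$$
\|Q_r\psi\|\le C/\lambda,\qquad \|\Pi_EY\psi\|\le C\|Y\|E/\lambda\quad(E\ge1). \tag{5}
$$

**Sum rules.** Put ${\cal E}_\pm(k)=\sum_{j=1,2}(1\pm\cos k_j)$. Evaluating double commutators gives

$$
\|G^{1/2}\hat\sigma_k\psi\|^2=-2\lambda\langle c^x\ell^x+c^y\ell^y\rangle\le\min(\lambda,C\lambda^2), \tag{6}
$$

$$
\|G^{1/2}\hat n_k\psi\|^2=-\tfrac23\langle\boldsymbol\ell\cdot\boldsymbol\ell'\rangle\,{\cal E}_+(k)\le C. \tag{7}
$$

The bound $C\lambda^2$ follows from (3) and $P_b\boldsymbol\ell P_b=0$.

**Input from the square lattice.** For small $\lambda$ only, we use Corollary 1.3 of Ref. [9], which rests on the computer-assisted theorem of Ref. [8].

**Proposition.** *Let $\rho$ be a translation-invariant state that minimizes the energy density of the spin-1/2 Heisenberg antiferromagnet on $\mathbb Z^2$. Suppose it is invariant under spin rotations, the symmetries of the square and time reversal. Then the measure with Fourier coefficients $\eta_r\rho(S^z_0S^z_r)$ has an atom of weight at least $0.00076$ at $k=0$.*

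## 3. Results and discussion

Our main result concerns the low-field part of the phase diagram. Let $m(h)/m_s$ be the ground-state magnetization divided by its saturation value.

**Theorem 1.** *There are $\lambda_0>0$, $\lambda_1<\infty$ and $L_0$ such that, for every even $L\ge L_0$,*

$$
m_L^2\ge m_*^2:=\begin{cases}0.0022,&0<J_1/J\le\lambda_0,\\ 0.017,&J_1/J\ge\lambda_1 .\end{cases}
$$

*For these ratios the zero-magnetization plateau ends at a field of at most $3J_1/(m_*^2L^2)$, and*

$$
\liminf_{L\to\infty}\frac{m(h)}{m_s}\ge\frac{4m_*^2}{15}\,\frac{h}{8J_1+h}\qquad\text{for every }h>0. \tag{8}
$$

It follows from an infrared bound that needs no assumption on the couplings.

**Theorem 2.** *For every $J_1/J>0$, every even $L\ge4$ and every $K>0$,*

$$
\mu\{0<|k|\le K\}\le CK^{1/11}. \tag{9}
$$

Thus spectral weight that accumulates close to the Néel wave vector must sit exactly at that wave vector. The uniformity in $J_1/J$ allows us to reach both limiting regimes.

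We first show that neighbouring nodal spins are nearly antiparallel at low energies. Lemma 1 controls only $\boldsymbol\ell+\boldsymbol\ell'$. We recover $\mathbf c$ from the precession of $\boldsymbol\ell$, by inserting two components of $\boldsymbol\ell$ at nearby times. The idea of obtaining missing directions from commutators, at the price of a fractional exponent, goes back to Hörmander [14].

**Lemma 3.** *Let $\nu$ be the spectral measure of $G$ in the vector $(c^z+c'^z)\psi$. Then $\nu([0,\kappa t])\le Ct^{3/5}$ for all $t>0$.*

*Proof.* Use the mirror through the dimer between $\mathbf c$ and $\mathbf c'$, with $\mathbf c,\boldsymbol\ell$ on the left. Let $0<\delta\le1$ and $s=\delta/\Lambda$.

*Step 1: a differentiating kernel.* Put $p(z)=z^8(z^2-1)$. There is a real function $\varphi$ on $[0,s]$ with $|\varphi|\le Cs^{-2}$ and

$$
\int_0^s\varphi(u)y(u)\,du=y'(0)\qquad\text{whenever }p(\partial_u)y=0 .
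$$

Indeed, rescaling to the unit interval turns $p$ into $z^8(z^2-s^2)$. Its ten fundamental solutions are linearly independent and continuous in $s\in[0,1]$. Their Gram matrix thus has a bounded inverse, and $\varphi$ can be chosen in their span.

A smooth operator-valued function $\Phi$ differs from the solution with the same initial data by at most $Cs^{10}\sup\|p(\partial_u)\Phi\|$. Hence

$$
\Big\|\int_0^s\varphi\,\Phi\,du-\Phi'(0)\Big\|\le Cs^9\sup\|p(\partial_u)\Phi\|. \tag{10}
$$

Extend $\varphi$ as an odd function. Since $p$ is even, (10) also holds on $[-s,0]$.

*Step 2: an insertion that reproduces the nodal spins.* Let $g=1/s$ on $[s,2s]$ and $g=0$ elsewhere. In the time window $[0,3s]$, define the left insertion

$$
F=-2i\iint g(t)\varphi(u)\,\ell^x(t+u)\,\ell^y(t)\,du\,dt-\int g(t)\,\ell^z(t)\,dt .
$$

Let $X$ be the propagator $e^{-3sG}$ of this window with $F-\theta(F)$ inserted. At fixed $t$, the two time orderings in $F$ give

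$$
\Phi(u)=\begin{cases}e^{-(3s-t-u)G}\,\ell^x\,e^{-uG}\,\ell^y\,e^{-tG},&u>0,\\ e^{-(3s-t)G}\,\ell^y\,e^{uG}\,\ell^x\,e^{-(t+u)G},&u<0.\end{cases}
$$

All exponentials are contractions. In both cases a derivative in $u$ replaces $\ell^x$ by ${\rm ad}_H\ell^x=[H,\ell^x]$.

At $\lambda=0$, the only frequencies of $\ell^x$ are $0,\pm1$, so $p({\rm ad}_H)\ell^x=0$. Expanding the nested commutators in $\lambda$ and using locality, we obtain

$$
\|p({\rm ad}_H)\ell^x\|\le C\lambda\Lambda^9 .
$$

The error in (10) is therefore at most $C\lambda\delta^9$.

With $\mathbf B=\lambda\mathbf c+\boldsymbol\ell'$ we have $[H,\ell^x]=i(B^z\ell^y-B^y\ell^z)$. The spin-1/2 anticommutation relations give

$$
-2i\,\{[H,\ell^x],\ell^y\}=\lambda c^z+\ell'^z .
$$

Up to the above error, $F$ thus inserts $\lambda c^z+\ell'^z-\ell^z$ with time profile $g$. The operator $\ell'^z-\ell^z$ is invariant under $\theta$, whereas $\theta(c^z)=-c'^z$. Consequently

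$$
X=\lambda X_0+R,\qquad\|R\|\le C\lambda\delta^9, \tag{11}
$$

where

$$
X_0=\int g(t)\,e^{-(3s-t)G}(c^z+c'^z)\,e^{-tG}\,dt
$$

is Hermitian.

*Step 3: positivity.* Let $F_1,\dots,F_N$ be copies of $F$ in $N\ge2$ consecutive windows, with $\beta>3sN$. Let $D_i$ be the Fock-space operator obtained from $F_i$ by replacing each $\ell^\alpha(t)$ by its annihilation operator. Put $A_i=D_i-D_i^\dagger$, and let $W$ be the vector $W_F$ for the trivial insertion.

Operators belonging to different windows commute. By (2), for $i\ne j$,

$$
(W,A_iA_jW)=Z\big\langle(F_i-\theta F_i)(F_j-\theta F_j)\big\rangle_\beta .
$$

Each $A_i$ is anti-Hermitian, so $(W,(\sum_iA_i)^2W)\le0$. Therefore

$$
\sum_{i\ne j}\big\langle(F_i-\theta F_i)(F_j-\theta F_j)\big\rangle_\beta\le Z^{-1}\sum_i\|A_iW\|^2 . \tag{12}
$$

To bound the right side, use the triangle inequality to separate the linear and quadratic parts of $D_i$ and $D_i^\dagger$, and normal order each squared norm. By (2), every resulting term is an integral of a time-ordered average of at most four spin components. Such an average is bounded by 1, by Hölder's inequality for traces.

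The quadratic kernel is $O(s^{-3})$ on a window of length $3s$. Its terms with zero, one and two contractions are thus $O(s^{-2})$, $O(s^{-3})$ and $O(s^{-4})$. The linear part contributes $O(s^{-1})$. Hence $\|A_iW\|^2\le Cs^{-4}Z$.

Letting $\beta\to\infty$ in (12) gives

$$
{\rm Re}\,\langle X\,w(G)\,X\rangle\le\frac{Cs^{-4}}{N-1},\qquad
w(\omega)=\frac1{N(N-1)}\sum_{i\ne j}e^{-3s(|i-j|-1)\omega}. \tag{13}
$$

*Step 4: the low-energy weight.* Since $0\le w\le1$, Eq. (11) and the Cauchy–Schwarz inequality give

$$
{\rm Re}\,\langle Xw(G)X\rangle\ge\tfrac12\lambda^2\langle X_0w(G)X_0\rangle-3\|R\|^2 .
$$

If $3sN\epsilon\le1$, then $\langle X_0w(G)X_0\rangle\ge e^{-1}\nu([0,\epsilon])$.

Put $\xi=\epsilon\Lambda^3/\lambda^2$ and suppose $0<\xi\le1/6$. Then $s\epsilon\le\xi$, so $N=\lfloor1/(3s\epsilon)\rfloor\ge2$ is admissible. Eq. (13) yields

$$
\nu([0,\epsilon])\le C(\xi\delta^{-3}+\delta^{18}).
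$$

Choosing $\delta=\xi^{1/21}$, we find

$$
\nu([0,\epsilon])\le C\,(\epsilon\Lambda^3/\lambda^2)^{6/7}. \tag{14}
$$

This also holds for $\xi>1/6$, because $\nu$ has mass at most 1. It proves the lemma for $\lambda\le1$.

*Step 5: uniformity for $\lambda\ge1$.* Let $\epsilon\le1$. By (4), the operator $c^z+\frac23\ell^z$ vanishes when projected on the quartet. Eq. (5) and Lemma 1 for a single dimer then give $\nu([0,\epsilon])\le C(\epsilon+\lambda^{-2})$. Combine this with (14), using

$$
\min\{(\lambda\epsilon)^{6/7},\lambda^{-2}\}\le(\lambda\epsilon)^{\frac67\cdot\frac7{10}}\,\lambda^{-2\cdot\frac3{10}}=\epsilon^{3/5}.
$$

The case $\epsilon>1$ is trivial. ∎

Next, we turn this local estimate into an estimate in momentum space. We use the convexity of correlations implied by reflection positivity; related uses appear in Refs. [15,16].

*Proof of Theorem 2.* We may assume $K\le1$. Let $0<t\le1$.

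*Step 1: low energy and large momentum.* Put $\tau=1/(\kappa t)$ and $\bar\sigma_r=\tau^{-1}\int_0^\tau\sigma_r(u)\,du$. As $\beta\to\infty$, the average $\langle\bar\sigma_0\bar\sigma_{ne_1}\rangle_\beta$ tends to

$$
\Gamma(n)=\int\cos(nk_1)\,v(\omega\tau)\,d\mu,\qquad v(z)=\int_0^1\!\!\int_0^1e^{-z|a-b|}\,da\,db .
$$

Here $v(z)\le\min(1,2/z)$, and $v(z)\ge e^{-1}$ for $z\le1$. Let $d(n)=\Gamma(0)-\Gamma(n)$. Lemma 3, summed over dyadic energy intervals, gives

$$
d(1)=\tfrac12\int v(\omega\tau)\,d\nu\le Ct^{3/5}.
$$

Note that $\theta(\sigma_r)=\sigma_{\bar r}$. Reflection positivity for the insertion $\bar\sigma_{(1-n)e_1}-\bar\sigma_0$ gives $\Gamma(2n-1)+\Gamma(1)\ge2\Gamma(n)$. Therefore

$$
d(2n-1)\le2d(n),\qquad1\le n\le L/2 .
$$

Iterating, $d(2^j+1)\le2^jd(2)$ whenever $2^j\le L/2$.

The function $\sqrt d$ is subadditive, because $\sqrt{2d(n)}$ is a weighted $L^2$ norm of $1-e^{ink_1}$. It follows that $\sqrt{d(2^j)}\le3\cdot2^{j/2}\sqrt{d(1)}$. Binary expansion of $n$, together with evenness and periodicity of $d$, now gives

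$$
d(n)\le Cn\,d(1)\qquad\text{for all }n\ge1 .
$$

For $|k_1|>K$, the average of $1-\cos nk_1$ over $1\le n\le\lceil2\pi/K\rceil$ is at least $1/2$. The same argument applies to $k_2$, so

$$
\mu\{|k|>K,\ \omega\le\kappa t\}\le Ct^{3/5}/K . \tag{15}
$$

*Step 2: high energy and small momentum.* We claim that, with $y=K^2/t$,

$$
\mu\{0<|k|\le K,\ \omega\ge\kappa t\}\le Cy^{2/3}. \tag{16}
$$

We may assume $y\le1$. There are at most $CK^2L^2$ momenta in question. For $\lambda\le1$, Eq. (6) bounds the left side by $Cy$. For $1\le\lambda\le y^{-1/3}$, it gives the bound $C\lambda y\le Cy^{2/3}$.

For $\lambda>y^{-1/3}$, put $E=\lambda y^{1/3}>1$. By (6), energies above $E$ contribute at most $C\lambda K^2/E\le Cy^{2/3}$. Below $E$, write

$$
\sigma_r=-\tfrac15n_r+Y_r,\qquad P_rY_rP_r=0 .
$$

The first term contributes at most $Cy$, by (7). The second contributes at most $CE^2/\lambda^2=Cy^{2/3}$, by (5) and Parseval's identity. This proves (16).

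*Step 3: summation over energies.* Apply (15) at $t$ and (16) at $t/2$, both with $K=t^{11/20}$. This gives

$$
\mu\{k\ne0,\ \kappa t/2<\omega\le\kappa t\}\le C(t^{1/20}+t^{1/15}).
$$

Summing over $t,t/2,t/4,\dots$, we obtain $\mu\{k\ne0,\ \omega\le\kappa t\}\le Ct^{1/20}$. For a given $K$, take $t=K^{20/11}$ and add (16). The result is $C(K^{1/11}+K^{4/33})$, which proves (9). ∎

Theorem 2 provides a finite-size criterion at every interaction ratio. Let $b_n^2$ be defined like $m_L^2$, but with the average taken over an $n\times n$ block of the torus. Then

$$
0\le b_n^2-m_L^2\le Cn^{-2/23}\qquad(1\le n\le L). \tag{17}
$$

Indeed, $b_n^2/3$ is the integral against $\mu$ of a Fejér kernel. This kernel takes values in $[0,1]$, equals 1 at $k=0$, and is at most $\pi^2/(n|k|)^2$. Apply (9) with $K=n^{-22/23}$.

We now prove the three parts of Theorem 1, beginning with the lowest interaction ratios.

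*Néel order for small $J_1/J$.* Up to a constant, $H=\sum_b(Q_b+\lambda V_b)$, with $V_b=\mathbf c\cdot\boldsymbol\ell+\mathbf c'\cdot\boldsymbol\ell'$. Since $\boldsymbol\ell'P_b=-\boldsymbol\ell P_b$,

$$
P_bV_bP_b=0,\qquad P_bV_b^2P_b=\big(\tfrac38-\tfrac12\mathbf c\cdot\mathbf c'\big)P_b .
$$

Expanding $\|(Q_b+\lambda Q_bV_bP_b)\psi\|^2\ge0$ and using (3), we get

$$
\langle Q_b+\lambda V_b\rangle\ge\lambda^2\big(\tfrac12\langle\mathbf c\cdot\mathbf c'\rangle-\tfrac38\big)-C\lambda^3. \tag{18}
$$

For an upper bound, let $\phi$ be the product of the dimer singlets and the ground state of the $L\times L$ square-lattice antiferromagnet on the nodal spins. Let $e_L$ be the energy per bond of the latter. Take the trial state $e^{\lambda S}\phi$, with the anti-Hermitian generator

$$
S=\sum_b(P_bV_bQ_b-Q_bV_bP_b).
$$

Expand $e^{-\lambda S}He^{\lambda S}$ to second order in $\lambda$. By locality and unitarity, the remainder has norm at most $C\lambda^3L^2$ for $\lambda\le1$. The first-order terms have zero expectation in $\phi$, as do the second-order terms involving two different dimers. The remaining terms give $-\lambda^2\sum_b(\phi,V_b^2\phi)$.

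The trial energy per dimer is thus at most $\lambda^2(e_L/2-3/8)+C\lambda^3$. All dimers are equivalent in $\psi$, so comparison with (18) gives

$$
\langle\mathbf c\cdot\mathbf c'\rangle\le e_L+C\lambda. \tag{19}
$$

Consider any sequence with $\lambda\to0$ and $L\to\infty$. Along a subsequence, the state of the nodal spins converges locally to a state $\rho$ on $\mathbb Z^2$. By (19), $\rho$ minimizes the square-lattice energy density, and it inherits the symmetries required in the Proposition. This reduction to energy-minimizing states parallels that of Ref. [9].

The momentum marginals of $\mu$ converge weakly to the measure in the Proposition, because their Fourier coefficients converge. Hence $\liminf\mu\{|k|<K\}\ge0.00076$ for every $K>0$. Theorem 2 gives

$$
\liminf m_L^2\ge3\,(0.00076-CK^{1/11}).
$$

Letting $K\to0$ yields $\liminf m_L^2\ge0.00228$. Thus no such sequence can satisfy $m_L^2<0.0022$ throughout, which proves the existence of $\lambda_0$ and $L_0$. ∎

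*Néel order for large $J_1/J$.* Consider any sequence with $\lambda\to\infty$ and $L\to\infty$, and fix $K>0$. Away from $k=0$ we adapt the sum-rule argument of Refs. [6,7]. Two spins 3/2 satisfy $\mathbf M\cdot\mathbf M'\ge-15/4$. Eqs. (4) and (5) therefore give

$$
\langle n_r^2\rangle=\tfrac54+o(1),\qquad-\langle\boldsymbol\ell\cdot\boldsymbol\ell'\rangle\le\tfrac{27}{80}+o(1). \tag{20}
$$

In Lemma 1, choose $f=L^{-1}\eta_re^{ik\cdot r}(1-e^{ik_j})$ on the dimer joining $r$ to $r+e_j$. Then

$$
T(f)=\tfrac35{\cal E}_-(k)\,\hat n_k+y_k,\qquad\|G^{-1/2}T(f)\psi\|^2\le{\cal E}_-(k).
$$

Here $y_k$ is a combination, with bounded coefficients, of the Fourier transforms of the four operators $\eta_r(\ell^z_{r,e}-\frac3{10}M_r^z)$. Take the scalar product with $\hat n_k\psi$. By (7), (20) and the Cauchy–Schwarz inequality, for $k\ne0$,

$$
\|\hat n_k\psi\|^2\le\sqrt{\big(\tfrac58+o(1)\big)\frac{{\cal E}_+(k)}{{\cal E}_-(k)}}+\frac{5\,|(\hat n_k\psi,y_k\psi)|}{3\,{\cal E}_-(k)} . \tag{21}
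$$

Let $\Pi=\Pi_{\sqrt\lambda}$. Eq. (7), and Eq. (5) with Parseval's identity, give

$$
\|(1-\Pi)\hat n_k\psi\|^2\le C\lambda^{-1/2},\qquad L^{-2}\sum_k\|\Pi y_k\psi\|^2\le C/\lambda .
$$

The averages of $\|\hat n_k\psi\|^2$ and $\|y_k\psi\|^2$ over $k$ are bounded. Hence $L^{-2}\sum_k|(\hat n_k\psi,y_k\psi)|\to0$.

Sum (21) over $|k|>K$ and subtract the result from $L^{-2}\sum_k\|\hat n_k\psi\|^2=\langle n_r^2\rangle$. This gives

$$
\liminf L^{-2}\sum_{|k|\le K}\|\Pi\hat n_k\psi\|^2\ge\tfrac54-\sqrt{\tfrac58}\;I>0.143,
$$

where

$$
I=\int\frac{d^2k}{(2\pi)^2}\sqrt{\frac{{\cal E}_+}{{\cal E}_-}}=\sum_{n\ge0}\binom{2n}{n}^{3}64^{-n}=\frac{\pi}{\Gamma(3/4)^4}<1.4 ,
$$

and $\Gamma$ here is Euler's function.

By (4) and (5), $\Pi\hat\sigma_k\psi+\frac15\Pi\hat n_k\psi$ tends to zero in mean square over $k$. Thus $\liminf\mu\{|k|\le K\}\ge0.143/25$. Applying Theorem 2 and letting $K\to0$ gives $\liminf m_L^2\ge0.01716$. As before, this proves the existence of $\lambda_1$ and $L_0$. ∎

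Finally, we turn to the magnetization curve.

*Absence of the zero plateau.* Put $q=m_L^2/3\le1/4$ and $A=\sum_r\eta_rc^x_r$, so that $\|A\psi\|^2=qL^4$. The vector $A\psi$ has total spin 1, and $\langle AGA\rangle\le\lambda L^2$ by (6). Hence, as in Ref. [17], the lowest triplet lies at most $\lambda/(qL^2)$ above $E_0$. The zero plateau cannot extend beyond this field.

To prove (8), use the normalized state

$$
\chi=2^{-1/2}\big(\psi+A\psi/\|A\psi\|\big).
$$

Odd moments of $A$ vanish in $\psi$, so $(\chi,A\chi)=\sqrt q\,L^2$. Moreover, $(\chi,G\chi)=O(L^{-2})$ at fixed $\lambda$, and $\chi$ is invariant under the spin rotation by $\pi$ about the $x$ axis.

Rotate each nodal spin about the $y$ axis through the angle $\eta_r\alpha$. With the appropriate sense of rotation, the total magnetization becomes $\sqrt q\,L^2\sin\alpha$. The terms of the exchange energy proportional to $\sin\alpha$ vanish by the symmetry of $\chi$. Since $\|c^x\ell^x+c^z\ell^z\|=1/2$, the exchange energy rises by at most $2\lambda L^2(1-\cos\alpha)$.

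Let ${\cal M}$ be the total magnetization of any ground state in the field $h$. Its energy is at least $E_0-h{\cal M}$. Comparing with the rotated state and optimizing over $\alpha$, we obtain

$$
\frac{h{\cal M}}{L^2}\ge\sqrt{4\lambda^2+h^2q}-2\lambda-o(1)\ge\frac{h^2q}{4\lambda+h/2}-o(1).
$$

Since $m(h)/m_s=2{\cal M}/(5L^2)$ and $q\ge m_*^2/3$, this proves (8) and completes the proof of Theorem 1. ∎

By the Marshall sign rule [10] and rotational invariance, all staggered two-spin correlations in $\psi$ are nonnegative. The order of the nodal spins therefore implies long-range order of the staggered magnetization of the whole lattice.

## 4. Concluding remarks

We have proved that the spin-1/2 Heisenberg antiferromagnet on the extended Lieb lattice is Néel ordered at zero field for all sufficiently small and all sufficiently large $J_1/J$. In these regimes the zero plateau of finite lattices is a finite-size effect of width $O(L^{-2})$, and the magnetization of the infinite lattice grows at least linearly. The proof for small ratios uses the square-lattice result of Refs. [8,9]. The proof for large ratios and the infrared bound (9) involve no computer assistance.

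The thresholds $\lambda_0$ and $\lambda_1$ are not explicit, so Theorem 1 is not claimed for the particular ratios 0.4, 0.6 and 0.8 simulated in Ref. [3]. At those ratios Theorem 2 still holds, and Eq. (17) reduces Néel order to a lower bound on the order in one sufficiently large block. The exponent $1/11$ is not optimal; spin-wave theory suggests the exponent 1. Néel order at intermediate ratios and transverse long-range order in a nonzero field are not established here.
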